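\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Sym}{\textup{Sym}}
\newcommand{\Fix}{\textup{Fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Conf}{\textup{Conf}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title[Fixed loci and Lagrangian coverings]{Fixed Loci of Antisymplectic Involutions and Lagrangian Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
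\subjclass[2020]{14J42 primary, 14C05, 14J70}
\keywords{hyperk\"ahler manifold, Lagrangian covering, antisymplectic involution, cubic fourfold, Calogero--Moser space}

\begin{document}

\begin{abstract}
A polarization of square two on a hyperk\"ahler manifold of $\textup{K3}^{[n]}$-type determines an antisymplectic involution. Flapan, Macr\`i, O'Grady, and Sacc\`a asked whether a multiple of the positive component of its fixed locus moves in a covering family of Lagrangians. O'Grady conjectured such a covering for the eightfold of twisted cubics on a cubic fourfold. We disprove this conjecture: for a very general cubic, no multiple of the component moves at all. We also settle the question for very general polarizations of divisibility one in every dimension: a multiple moves if and only if $n\le 2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y\subseteq \BP^5$ be a smooth cubic fourfold containing no plane, and let $Z$ be the hyperk\"ahler eightfold constructed from twisted cubics on $Y$ in \cite{LLSvS}. Ordered pairs of skew lines on a hyperplane section of $Y$ sweep out a Lagrangian subvariety of $Z$, birational to the theta divisor of that cubic threefold \cite{SS,Zha}. As the hyperplane varies, these subvarieties cover $Z$.

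O'Grady conjectured that every projective hyperk\"ahler manifold is covered by Lagrangian subvarieties (see \cite{Voi}). Flapan, Macr\`i, O'Grady, and Sacc\`a \cite{FMOS1,FMOS2} proposed a construction of such coverings that needs no auxiliary Fano variety. Let $X$ be of $\textup{K3}^{[n]}$-type, with an ample class $h$ of Beauville--Bogomolov square $2$. Then $X$ has a canonical antisymplectic involution $\tau$, whose fixed locus is a Lagrangian submanifold. If $h$ has divisibility $1$, the fixed locus is connected, and we call it $F_+$. If $h$ has divisibility $2$, it has two components: a Fano manifold, and a second one $F_+$.

For $n=1$, $F_+$ is the ramification curve of a double plane, which moves. For $n=2$, $X$ is a double EPW sextic. There $F_+$ is rigid, but the cycle $2F_+$ belongs to a covering family of Lagrangians, by work of Ferretti and O'Grady (see \cite[\S1]{FMOS2}).

\begin{question}[{\cite[\S1]{FMOS2}}]\label{Q}
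Does a multiple of $F_+$ move in a covering family of Lagrangian subvarieties of $X$?
\end{question}

We show that the answer is negative in every dimension $2n\ge 6$. We say that an effective cycle \textit{moves} if it is not an isolated point of the Chow variety. The nearby cycles may be reducible and arbitrarily singular.

\subsection{The Eightfold of Twisted Cubics}
The eightfold $Z$ is the case $n=4$ with divisibility $2$. Its fixed locus is $Y\sqcup Y_2$, where $Y_2=F_+$ is a fourfold of general type. O'Grady's conjecture that $Y_2$ deforms to give a Lagrangian covering is recorded in \cite[\S6.2]{Zha}. The weaker statement for a multiple of $Y_2$ is expected in \cite[\S1.1]{FMOS1} and is singled out as open in \cite[\S1]{FMOS2}. Both are false.

\begin{theorem}[cf. Theorem \ref{thmZ}]\label{introZ}
For every $Y$ as above, $b_1(Y_2)=0$ and $b_2(Y_2)=1$. For very general $Y$, no positive multiple of $Y_2$ moves in $Z$.
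\end{theorem}

\subsection{Polarizations of Divisibility One}
Such polarizations exist for every $n$, and form one irreducible $20$-dimensional family if $n\ge2$.

\begin{theorem}[cf. Theorem \ref{thmOne}]\label{introOne}
Let $n\ge 3$, and let $(X,h)$ be of $\textup{K3}^{[n]}$-type with $h$ of square $2$ and divisibility $1$. Then $b_1(F_+)=0$. For very general $(X,h)$, no positive multiple of $F_+$ moves in $X$.
\end{theorem}

So in divisibility one, the two examples that suggested Question \ref{Q} are the only families with a positive answer. We do not treat divisibility $2$ with $n\ge 8$. Our results also leave open O'Grady's general conjecture that some Lagrangian covering exists.

Both proofs start by turning a deformation of $mF_+$ into an $m$-valued holomorphic one-form on $F_+$. On $Y_2$ we exclude such forms by computing $b_2$ and exhibiting a rational curve on a special $Y_2$. In divisibility one we degenerate $X$ to the symmetric product of a K3 surface. The obstruction arises where three points collide, which explains the bound $n\ge3$.

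\subsection*{Outline}
Section \ref{secPre} introduces multivalued one-forms. Section \ref{secDet} counts symmetric determinantal representations of cubic forms. We prove Theorem \ref{introZ} in Section \ref{secZ} and Theorem \ref{introOne} in Section \ref{secOne}. Section \ref{secRel} discusses related work and the remaining case.

\section{Preliminaries}\label{secPre}

\subsection{Antisymplectic Involutions}
Let $(X,h)$ be of $\textup{K3}^{[n]}$-type with $h$ ample of square $2$. We use the following facts from \cite[\S\S1.2--1.3]{FMOS1}. There is a unique involution $\tau$ of $X$ whose invariant lattice in $H^2(X,\mathbb Z)$ is $\mathbb Zh$. The number of components of $\Fix(\tau)$ equals the divisibility of $h$. For given $n$ and divisibility, the pairs $(X,h)$ form a single deformation class, and divisibility $2$ occurs exactly when $4\mid n$. In a family of such pairs, the fixed loci form a smooth projective family.

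\subsection{Multivalued One-Forms}
The following objects are called spectral data in \cite{CN}.

\begin{definition}\normalfont
Let $\mathcal E$ be a holomorphic vector bundle on $M$. An \textit{$m$-valued section} of $\mathcal E$ is a polynomial
$$P=T^m+s_1T^{m-1}+\cdots+s_m,\qquad s_i\in H^0(M,\Sym^i\mathcal E),$$
which at each $x\in M$ splits as $\prod_j(T-\lambda_j)$ with $\lambda_j\in\mathcal E_x$. The $\lambda_j$ are the \textit{values} of $P$. We call $P$ \textit{zero} if all the $s_i$ vanish.
\end{definition}

Splitting is a closed condition, since the map $\mathcal E_x^m\to\bigoplus_i\Sym^i\mathcal E_x$ given by the coefficients is finite. Pullbacks, bundle maps, and multiplication by functions act on $P$ through its values.

For $\mathcal E=\Omega_M$ we speak of an \textit{$m$-valued form}, and likewise for logarithmic and relative cotangent bundles. On a dense open set the values of a multivalued form are locally holomorphic one-forms. We call $P$ \textit{closed} if these are closed. Put
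$$\eta_P=\sum_j\sqrt{-1}\,\lambda_j\wedge\bar\lambda_j .$$
This is a continuous semipositive $(1,1)$-form, which vanishes only if $P$ is zero.

\begin{lemma}\label{closed}
Let $P$ be a multivalued form on a connected manifold $M$.
\begin{enumerate}
\item If $M$ is projective, then $P$ is closed.
\item Closedness is preserved by restriction to submanifolds and by locally uniform limits.
\item If $P$ is closed, then locally $\eta_P=\ddb\psi$ with $\psi$ continuous. For a holomorphic map $\gamma$ from a curve to $M$, we have $\ddb(\psi\circ\gamma)=\eta_{\gamma^*P}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a component dominating $M$ of the space of ordered values $(x,\lambda_1,\dots,\lambda_m)$, and resolve it. We get a proper generically finite map $\pi:\tilde M\to M$, and the values become holomorphic one-forms on $\tilde M$. This gives (1). Restricting these forms to the preimage of a submanifold gives the first part of (2).

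Suppose that $P_k\to P$ with $P_k$ closed. Near a general point, let $\lambda$ be a value of $P$ of multiplicity $\mu$. For large $k$, the sum of the $\mu$ values of $P_k$ near $\lambda$ is a closed holomorphic form. These sums converge to $\mu\lambda$, so $\lambda$ is closed.

For (3), $\deg(\pi)\,\eta_P$ is the pushforward of a closed form, so $\eta_P$ is a closed current. Its local potentials have bounded Laplacian and are therefore continuous. If $\psi_\epsilon$ is a mollification of $\psi$, then $\psi_\epsilon\to\psi$ and $\ddb\psi_\epsilon\to\eta_P$ locally uniformly. Pulling back by $\gamma$ proves the last claim.
\end{proof}

We will use a standard fact about a closed positive $(1,1)$-current $\Theta$ on a compact manifold. Let $\gamma$ be a map from a compact curve on which the local potentials $\psi$ of $\Theta$ are not identically $-\infty$. Then
\begin{equation}\label{degree}
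[\Theta]\cdot\gamma=\int\ddb(\psi\circ\gamma)\ \ge 0 .
\end{equation}

\begin{proposition}\label{rationalcurve}
A connected projective manifold $W$ with $b_2(W)=1$ that contains a rational curve has no nonzero multivalued form.
\end{proposition}

\begin{proof}
If $P$ is nonzero, then $\eta_P$ has positive mass. Hence $[\eta_P]$ is a positive multiple of an ample class. But $P$ pulls back to zero on $\BP^1$, which has no symmetric differentials. By Lemma \ref{closed} and \eqref{degree}, $[\eta_P]$ has degree zero on the rational curve, a contradiction.
\end{proof}

\subsection{Deforming a Multiple of a Lagrangian}

\begin{proposition}\label{normalcone}
Let $W$ be a connected Lagrangian submanifold of a projective hyperk\"ahler manifold $X$. If $mW$ moves, then $W$ has a nonzero $m$-valued form.
\end{proposition}

\begin{proof}
Choose a nonconstant holomorphic arc of cycles $L_s$ with $L_0=mW$. The degree is constant, so $L_s$ is not supported on $W$ for small $s\ne0$. Cover $W$ by finitely many charts $(x,y)$ of $X$ in which $W=\{y=0\}$. In each chart, $L_s$ is the graph of an $m$-valued function $y(x)$. Its coefficients $e_i(x,s)$ are holomorphic and vanish at $s=0$.

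Let $\rho$ be the minimum of $\operatorname{ord}_s(e_i)/i$ over all $i$ and all charts. Then $0<\rho<\infty$, and after a base change $\rho$ is an integer. Pull back the deformation to the normal cone of $W$ by $s\mapsto s^\rho$. The resulting space has coordinates $(x,y/s^\rho,s)$ and central fiber $N_{W|X}$. The limit of the $L_s$ in this space is an $m$-valued section of $N_{W|X}\cong\Omega_W$, with local coefficients $(e_i/s^{i\rho})|_{s=0}$. It is nonzero by the choice of $\rho$.
\end{proof}

\begin{lemma}\label{semicont}
Let $\mathcal W\to B$ be a smooth projective morphism of varieties, and fix $m$. The locus of $b\in B$ for which the geometric fiber $W_b$ has a nonzero $m$-valued form is Zariski closed.
\end{lemma}

\begin{proof}
By cohomology and base change, the spaces $\bigoplus_{i=1}^mH^0(W_b,\Sym^i\Omega_{W_b})$ are the fibers of a cone $K$ of finite type over $B$. Give the $i$-th summand weight $i$. The polynomials that fail to split at some point form the image of an open set under the smooth map $K\times_B\mathcal W\to K$. So the $m$-valued forms make up a closed subcone. Its weighted projectivization is proper over $B$.
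\end{proof}

Thus, for each $m$, it suffices to find one member of an irreducible family that has no nonzero $m$-valued form.

\section{Symmetric Determinantal Representations}\label{secDet}

For $2\le j\le4$, let $R_j$ be the $6j$-dimensional space of symmetric $3\times3$ matrices of linear forms in $j$ variables. The group $SL_3$ acts by $A\mapsto gAg^t$. The determinant maps $R_j$ to the space of cubic forms, which has dimension $d_j=\binom{j+2}{3}$. Denote the fiber over a cubic $c$ by $R_j(c)$.

\subsection{Fibers of the Determinant}

\begin{lemma}\label{fibers}
The following hold over $\C$.
\begin{enumerate}
\item $\dim R_j(0)\le 3j+2$, and $R_j/\!/SL_3$ is finite over the space of cubics.
\item If $c\neq0$, then $\dim R_j(c)\le 2j+4$.
\item If $c\ne0$, then $R_2(c)$ consists of finitely many orbits, exactly one of which has dimension $8$. If $c$ is reduced, this is the only orbit.
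\item If $c$ is reduced, then $\dim R_j(c)\le8$. If $c$ is irreducible, then $SL_3$ acts freely on $R_j(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Bertini's theorem, a linear system of singular conics has a common singular point or a common line. So if $\det A=0$, the image of $A$ lies in a three-dimensional space belonging to one of two two-parameter families. This gives the bound. In suitable coordinates, the one-parameter subgroup with weights $(1,1,-2)$, respectively $(2,-1,-1)$, contracts $A$ to zero. Hence the coefficients of $\det A$ cut out the nullcone, and finiteness follows from Hilbert's theorem.

(2) We may assume that $x_1^3$ has coefficient $1$ in $c$. Scaling the other variables to zero shows that $\dim R_j(c)\le\dim R_j(x_1^3)$. Let $A=\sum x_iA_i$ lie in $R_j(x_1^3)$. There are five parameters for $A_1$, and we normalize $A_1=I$. Then $A_2,\dots,A_j$ span a space of nilpotent symmetric matrices.

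As a representation of $SO_3=PGL_2$, the traceless symmetric matrices are the binary quartics, and the nilpotent ones are those with a triple root. In a linear system of such quartics the triple root is fixed, again by Bertini's theorem. So the span lies in one of a one-parameter family of two-dimensional spaces. This gives the bound $5+1+2(j-1)$.

(3) Assume $\det A_1\ne0$. By Weierstrass's classification of pencils of quadrics, the congruence class of $(A_1,A_2)$ is determined by the Jordan form of $A_1^{-1}A_2$, and every Jordan form occurs. A congruence $g$ between two points of $R_2(c)$ has $\det g=\pm1$, and may be replaced by $-g$. So the $SL_3$-orbits correspond to the Jordan forms with given characteristic polynomial.

The stabilizer is the centralizer of $A_1^{-1}A_2$ in $SO(A_1)$. For the cyclic Jordan form, commuting operators are self-adjoint. The orthogonal ones then satisfy $g^2=1$ and are finite in number. For the other forms, $A_2-aA_1$ has rank at most one for some $a$, and the stabilizer is infinite.

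(4) Restricting to a general binary cubic and using (3), we see that stabilizers are finite when $c$ is reduced. Thus all orbits in $R_j(c)$ are closed of dimension $8$, and there are finitely many of them by (1).

Let $c$ be irreducible and $gA=Ag^{-t}$. Then $g$ and $g^{-t}$ are conjugate, and $A$ maps each eigenspace of $g^{-t}$ into the corresponding eigenspace of $g$. If $g$ is not scalar, then $A$ is block triangular in suitable bases, so $c$ is reducible. A scalar $g$ satisfies $g^2=g^3=1$.
\end{proof}

By spreading out, the assertions about dimensions and orbits also hold in every sufficiently large characteristic.

\subsection{A Second Moment}
Fix a large prime $p$, and let $q$ run through its powers. For a cubic form $f$ on $V=\Fq^6$, put
$$N(f)=\frac{\#\{(U,A)\ :\ \det A=f|_U\}}{\#SL_3(\Fq)} .$$
Here $U\subseteq V$ is a four-dimensional subspace and $A$ is a symmetric $3\times3$ matrix of linear forms on $U$, both defined over $\Fq$.

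\begin{proposition}\label{moment}
The average of $(N(f)-q^4-q^3)^2$ over all $q^{56}$ cubic forms $f$ is $O(q^5)$.
\end{proposition}

\begin{proof}
For a uniformly random cubic $c$ in $j$ variables, the random variable
$$\rho_j(c)=q^{d_j-6j}\,\#R_j(c)(\Fq)$$
has mean $1$. Let $v_j$ be its variance. We have
$$N(f)=\frac{q^4}{\#SL_3(\Fq)}\sum_U\rho_4(f|_U).$$
Since $\#SL_3(\Fq)=q^8+O(q^6)$ and there are $q^8+q^7+O(q^6)$ subspaces $U$, the mean of $N$ is $q^4+q^3+O(q^2)$. It remains to show that $\Var N=O(q^5)$.

Let $\dim(U\cap U')=j$, and condition on $f|_{U\cap U'}=c$. Then $f|_U$ and $f|_{U'}$ are independent and uniformly distributed among the extensions of $c$. The conditional mean of $\rho_4(f|_U)$ is $\rho_j(c)$. So the covariance of $\rho_4(f|_U)$ and $\rho_4(f|_{U'})$ is $v_j$. The numbers of pairs $(U,U')$ with $j=2,3,4$ are $O(q^{16})$, $O(q^{13})$, $O(q^8)$. Hence
\begin{equation}\label{variance}
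\Var N=O(q^8v_2+q^5v_3+v_4).
\end{equation}

The mean of $\rho_j^2$ is $q^{d_j-12j}$ times the number of pairs $(A,A')$ with equal determinant. Separate these pairs according to whether the determinant is reduced, nonzero and nonreduced, or zero. Nonreduced cubics depend on $2j-1$ parameters. By Lemma \ref{fibers}, the three loci have dimensions at most $26,25,22$ for $j=3$, and at most $32,31,28$ for $j=4$. Thus $v_3=O(1)$ and $v_4=O(q^4)$.

For $j=2$ we use Lemma \ref{fibers}(3). By Lang's theorem, a homogeneous space of $SL_3$ with finite stabilizers has exactly $\#SL_3(\Fq)$ rational points. So $\rho_2(c)=1+O(q^{-2})$ for reduced $c$, and $\rho_2(c)=1+O(q^{-1})$ for the $O(q^3)$ nonzero nonreduced $c$. Also $\rho_2(0)=O(1)$ by Lemma \ref{fibers}(1). Averaging over the $q^4$ binary cubics gives $v_2=O(q^{-3})$. Now apply \eqref{variance}.
\end{proof}

\section{The Fixed Locus in the Eightfold of Twisted Cubics}\label{secZ}

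Let $V=\C^6$, and let $\mathcal B\subseteq\Sym^3V^*$ be the open set of forms $f$ defining a smooth cubic $Y$ with no plane. The eightfolds $Z$ form a smooth projective family over $\mathcal B$. By \cite[\S\S3--4]{LLSvS}, $Z\setminus Y$ is the moduli space of pairs $(U,[A])$. Here $U\in Gr(4,V)$, and $A$ is a $3\times3$ matrix of linear forms on $U$ whose determinant defines the surface $Y\cap\BP(U)$, taken up to row and column operations.

The involution $\tau$ sends a twisted cubic to its residual in a quadric section of this surface \cite[\S1.1]{FMOS1}. It is therefore given by $A\mapsto A^t$, since the curves defined by two rows and by two columns of $A$ are residual in the quadric given by their common minor. In particular,
\begin{equation}\label{symmetric}
(U,[A])\in Y_2\quad\text{whenever $A$ is symmetric.}
\end{equation}

\subsection{Main Theorem}

\begin{theorem}\label{thmZ}
For all $f\in\mathcal B$, we have $b_1(Y_2)=0$ and $b_2(Y_2)=1$. For each $m\ge1$ there is a dense Zariski open subset of $\mathcal B$ over which $Y_2$ has no nonzero $m$-valued form and $mY_2$ does not move in $Z$.
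\end{theorem}

\subsection{Strategy of the Proof}
In view of Proposition \ref{rationalcurve}, there are two things to do.\\
\textbf{Step 1.} Compute $b_1(Y_2)$ and $b_2(Y_2)$.\\
\textbf{Step 2.} Find one $f\in\mathcal B$ for which $Y_2$ contains a rational curve.

\subsection{Proof for Step 1}

\begin{proposition}\label{betti}
For all $f\in\mathcal B$, we have $b_1(Y_2)=0$ and $b_2(Y_2)=1$.
\end{proposition}

\begin{proof}
Let $\tilde{\mathcal W}$ be the variety of triples $(f,U,A)$ with $f\in\mathcal B$, $A$ symmetric, and $\det A=f|_U$. It is smooth of dimension $68$, being open in an affine bundle over the variety of all pairs $(U,A)$. Each $f|_U$ is irreducible, because $Y$ contains no plane. By Lemma \ref{fibers} and Luna's slice theorem, $\tilde{\mathcal W}$ is an $SL_3$-torsor over a smooth variety $\mathcal W$ of dimension $60$, which is finite over $\mathcal B\times Gr(4,V)$.

Over a dense open set $\mathcal B'\subseteq\mathcal B$, the map $\pi:\mathcal W\to\mathcal B$ is smooth and projective. Its fibers $W_f$ have dimension $4$ or are empty. All of this is defined over $\Q$, and we reduce it modulo a large prime $p$. By Lang's theorem, $\#W_f(\Fq)=N(f)$ for $f\in\mathcal B'(\Fq)$. Proposition \ref{moment} gives
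\begin{equation}\label{count}
\sum_{f\in\mathcal B'(\Fq)}\big(\#W_f(\Fq)-q^4-q^3\big)^2=O(q^{61}).
\end{equation}
In particular, the fibers are nonempty.

On $\mathcal B'$, put $\mathcal V_7=R^7\pi_*\bar\Q_\ell$. For $i=6,8$, let $\mathcal V_i$ be the quotient of $R^i\pi_*\bar\Q_\ell$ by the line spanned by the corresponding power of the Pl\"ucker class. By \cite{Del}, $\mathcal V_i$ is lisse and pure of weight $i$. Suppose that one of these three sheaves is nonzero, and take the largest such $i$. The trace formula gives
$$\#W_f(\Fq)-q^4-q^3=(-1)^i\tr(\mathrm{Frob}_f\mid\mathcal V_i)+O(q^{(i-1)/2}).$$
Since $i\ge6$, equation \eqref{count} implies $\sum_f|\tr(\mathrm{Frob}_f\mid\mathcal V_i)|^2=O(q^{55+i})$.

On the other hand, by purity this sum equals $q^i\sum_f\tr(\mathrm{Frob}_f\mid\mathcal End\,\mathcal V_i)$. For $q=p^r$, the trace formula and the main theorem of \cite{Del} evaluate it as
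$$q^{56+i}\big(\alpha_1^r+\cdots+\alpha_k^r+O(q^{-1/2})\big).$$
The $\alpha_j$ are the Frobenius eigenvalues on the geometric coinvariants of $\mathcal End\,\mathcal V_i$. They have absolute value $1$, and $k\ge1$ because the constant sheaf is a direct summand. So $\sum\alpha_j^r$ does not tend to zero as $r\to\infty$, a contradiction.

Hence $b_8(W_f)=b_6(W_f)=1$ and $b_7(W_f)=0$. The same holds over $\C$, and Poincar\'e duality gives $b_1(W_f)=0$ and $b_2(W_f)=1$. By \eqref{symmetric} there is a morphism $W_f\to Y_2$ over $Gr(4,V)$. It is finite, hence surjective, since $Y_2$ is irreducible of dimension $4$. So $H^*(Y_2,\Q)$ injects into $H^*(W_f,\Q)$. This proves the claim over $\mathcal B'$, and Betti numbers are constant over $\mathcal B$.
\end{proof}

\subsection{Proof for Step 2}
Let $c(x_3,x_4,x_5)$ define an irreducible plane cubic $\Gamma$ with a node $o$. Consider
\begin{equation}\label{special}
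f=x_0^2x_1+x_0x_2^2+c(x_3,x_4,x_5)+x_1Q_1+x_2Q_2,
\end{equation}
where $Q_1,Q_2$ are general quadratic forms in $x_1,\dots,x_5$. Put $v=[1:0:\cdots:0]$.

\begin{lemma}\label{inB}
The form \eqref{special} belongs to $\mathcal B$.
\end{lemma}

\begin{proof}
By Bertini's theorem, the singular points of $Y$ lie on the cone $K=\{x_1=x_2=c=0\}$. On $K$, the derivatives $\partial_3f,\partial_4f,\partial_5f$ vanish simultaneously only along the line joining $v$ to $o$. On this line $\partial_2f=Q_2$ vanishes only at $v$, and $\partial_1f(v)\neq0$. So $Y$ is smooth.

Let $\Pi\subseteq Y$ be a plane. If $v\in\Pi$, then every coefficient of $f$ as a polynomial in $x_0$ vanishes on $\Pi$. This gives $\Pi\subseteq K$, which is impossible. So projection from $v$ embeds $\Pi$ in $\BP^4$. The nonempty linear space $\Pi\cap\{x_1=x_2=0\}$ then embeds in $\Gamma$, so it is a single point of $K$.

Planes of this kind depend on $2+6=8$ parameters. On each of them, $x_1Q_1+x_2Q_2$ ranges over all cubics through that point. Thus containing the plane imposes $9$ conditions on $(Q_1,Q_2)$, and a general $Y$ contains none.
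\end{proof}

\begin{proposition}\label{curve}
For the cubic \eqref{special}, $Y_2$ contains a rational curve.
\end{proposition}

\begin{proof}
Let $g=c+x_2Q_2|_{x_1=0}$. It defines a cubic surface in the $\BP^3$ with coordinates $x_2,\dots,x_5$, whose section by $x_2=0$ is $\Gamma$. For $a\in\Gamma\setminus\{o\}$, the surface is smooth at $a$, and its tangent plane $T_a$ differs from $\{x_2=0\}$. So $T_a$ does not contain $\Gamma$, and it varies with $a$.

Let $\BP(U_a)\subseteq\{x_1=0\}$ be the span of $v$ and $T_a$. Let $y_1,y_2$ be linear forms on $U_a$ defining the line through $v$ and $a$. Then
$$f|_{U_a}=x_0x_2^2+g|_{T_a}\in(y_1,y_2)^2,$$
because $x_2$ vanishes at $a$ and $g|_{T_a}$ is singular there. So there are linear forms $\ell_{ij}$ with
$$f|_{U_a}=\ell_{11}y_1^2+2\ell_{12}y_1y_2+\ell_{22}y_2^2
=\det\begin{pmatrix}-\ell_{22}&\ell_{12}&y_1\\ \ell_{12}&-\ell_{11}&y_2\\ y_1&y_2&0\end{pmatrix}.$$
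These choices can be made over the function field of $\Gamma$. By \eqref{symmetric} they define a rational map $\Gamma\dashrightarrow Y_2$. It is nonconstant because $U_a$ varies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmZ}]
The Betti numbers are given by Proposition \ref{betti}. By Lemma \ref{inB} and Propositions \ref{curve} and \ref{rationalcurve}, there is an $f\in\mathcal B$ for which $Y_2$ has no nonzero multivalued form. Now apply Lemma \ref{semicont} and Proposition \ref{normalcone}.
\end{proof}

\section{The Fixed Locus in Divisibility One}\label{secOne}

\subsection{Main Theorem}

\begin{theorem}\label{thmOne}
Let $n\ge3$ and $m\ge1$. For a general $(X,h)$ of $\textup{K3}^{[n]}$-type with $h$ of square $2$ and divisibility $1$, the fixed locus $F_+$ has no nonzero $m$-valued form, and $mF_+$ does not move.
\end{theorem}

The case $m=1$ gives $b_1(F_+)=0$ for general $(X,h)$, hence for all $(X,h)$. So this statement implies Theorem \ref{introOne}.

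\subsection{Strategy of the Proof}
Let $S\to\BP^2$ be a double cover branched along a smooth sextic $C$, with covering involution $\iota$. By \cite[\S2 and Example 2.4]{FMOS1}, there is a projective family $\mathcal X\to\Delta$ over a disc, with a fiberwise involution $\tau$, having the following properties.
\begin{itemize}
\item The central fiber is the symmetric product $S^{(n)}$, on which $\tau$ is induced by $\iota$.
\item For $t\ne0$, the fiber $X_t$ is a polarized manifold as in Theorem \ref{thmOne}, and $\tau$ is its involution.
\item There is a simultaneous resolution $\tilde{\mathcal X}\to\mathcal X$ with central fiber $S^{[n]}$. The period of the symplectic form on the class of the exceptional curve vanishes only at $t=0$.
\end{itemize}
These properties survive a finite base change ramified only at $0$.

Let $\mathcal F\subseteq\mathcal X$ be the reduced fixed locus. Regard $C$ as a curve in $S$, and a point of $\BP^2$ as a cycle $x+\iota x$. The components of the central fiber of $\mathcal F$ are
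$$G_j=\text{image of }C^{(n-2j)}\times(\BP^2)^{(j)},\qquad 0\le j\le n/2 .$$
The reduced cycles in $G_j$ form the open set
$$G_j^\circ=\Conf_{n-2j}(C)\times\Conf_j(\BP^2\setminus C),$$
where $\Conf$ denotes unordered configurations of distinct points. Along $G_j^\circ$ the map $\mathcal X\to\Delta$ is smooth, and hence so is $\mathcal F\to\Delta$. Thus the smooth locus $\mathcal F^\circ$ of $\mathcal F\to\Delta$ has complement of codimension at least two.

By Proposition \ref{normalcone}, only the assertion on forms needs proof. Suppose it fails. By Lemma \ref{semicont}, every fiber of $\mathcal F$ with $t\ne0$ has a nonzero $m$-valued form. These fibers come from a smooth projective scheme over a finitely generated subalgebra of $\C\{t\}[t^{-1}]$, and the punctured disc is Zariski dense in the spectrum of that algebra. By the same lemma, the geometric generic fiber has such a form. So after a finite base change there is a nonzero relative $m$-valued form $P$ on $\mathcal F^\circ$, with poles only along $t=0$.

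Multiply $P$ by $t^{-r}$, where $r=\min_{i,j}\operatorname{ord}_{G_j}(s_i)/i$. A further base change makes $r$ an integer. We may then assume that
\begin{equation}\label{normalized}
\text{$P$ is holomorphic on $\mathcal F^\circ$ and nonzero on some $G_j^\circ$.}
\end{equation}
By Lemma \ref{closed}, $P$ is closed on all fibers. We reach a contradiction in three steps.\\
\textbf{Step 1.} Show that $P$ is nonzero on $G_0=C^{(n)}$, and vanishes along the curves $x\mapsto 2x+D$.\\
\textbf{Step 2.} Bound $P$ near the cycles $3x+D$.\\
\textbf{Step 3.} Compare the degrees of $\eta_P$ on the curves $x\mapsto kx+D$ for $k=1,2,3$.

\subsection{Local Models}
We recall the Calogero--Moser deformation \cite{Nak,Wil}. Let $\mathcal C_k$ be the affine quotient by $GL_k$ of the variety
$$\{(\sX,\sY,v,w,c)\in\mathfrak{sl}_k\times\mathfrak{sl}_k\times\C^k\times(\C^k)^*\times\C\ :\ [\sX,\sY]+vw=cI\}.$$
Its functions are generated by $c$ and the traces of words in $\sX,\sY$. The fibers over $c\ne0$ are smooth and symplectic. Taking joint eigenvalues identifies the fiber over $c=0$ with the space of cycles in $(\C^2)^{(k)}$ with sum zero. The family has a simultaneous symplectic resolution, whose central fiber is the corresponding part of $(\C^2)^{[k]}$. Its period on the exceptional curve is a nonzero multiple of $c$.

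The formula $(\sX,\sY,v,w)\mapsto(\sX^t,-\sY^t,w^t,v^t)$ defines a fiberwise antisymplectic involution of $\mathcal C_k$. Over $c=0$ it is induced by $(x,y)\mapsto(x,-y)$. Let $\Phi_k$ be its reduced fixed locus after the base change $c=t^e$, where $e$ is the order of vanishing of the period of $\tilde{\mathcal X}$.

For $k=2,3$, the central fiber of $\Phi_k$ has two components. The first is $\Gamma_0=\mathfrak h/S_k$, where all $y$-coordinates vanish and $\mathfrak h=\{\sum x_i=0\}\subseteq\C^k$. The second, $\Gamma_1$, consists of the fixed cycles containing a pair $(x,y)+(x,-y)$.

\begin{lemma}\label{model}
Let $k\in\{2,3\}$, and let $z=kp+D\in\mathcal F$ with $p\in C$, $D$ reduced, and $p\notin D$. After a change of the coordinate $t$, there is an isomorphism of germs over $\Delta$
$$(\mathcal F,z)\cong(\Phi_k\times\C^{n-k+1},0).$$
If $D$ has $2j$ points outside $C$, it takes $G_j$ and $G_{j+1}$ to $\Gamma_0\times\C^{n-k+1}$ and $\Gamma_1\times\C^{n-k+1}$, respectively.
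\end{lemma}

\begin{proof}
Choose Darboux coordinates at $p$ with $\iota(x,y)=(x,-y)$. They identify $(S^{(n)},z)$ with the germ of the central fiber of $\mathcal C_k$ times a smooth symplectic germ of dimension $2(n-k+1)$, compatibly with the involutions.

Let $N\subseteq S^{[n]}$ be the preimage of a small conical Stein neighborhood of $z$. Then $H^1(N,\mathcal O)=H^2(N,\mathcal O)=0$, and $H^2(N,\C)\cong\C$ is detected by the exceptional curve. The sheaf of symplectic vector fields is $\mathcal O/\C$, and
$$H^1(N,\mathcal O/\C)\cong H^2(N,\C).$$
Under this identification, the obstruction to extending an isomorphism of two symplectic deformations by one order in $t$ is the difference of their periods (cf. \cite{KV}). So $\tilde{\mathcal X}$ and the resolved model with $c=t^e$ induce isomorphic formal deformations of $N$. Taking global functions, we identify the completion of $\mathcal X$ at $z$ with that of the model, over $\C[[t]]$.

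This complete local ring now carries two involutions $\tau_1,\tau_2$, which agree modulo $t$. The automorphism $u=\tau_1\tau_2$ is the identity modulo $t$, so $u^{1/2}=\exp(\frac12\log u)$ is defined. Since $\tau_2u\tau_2=u^{-1}$, we get $u^{1/2}\tau_2u^{-1/2}=\tau_1$. Thus the fixed loci are formally isomorphic, by a map that is the given one modulo $t$. Artin's theorem \cite{Art} approximates it to any order by an analytic isomorphism over $\Delta$. A close enough approximation matches the components in the same way.
\end{proof}

For $k=2$, put $a=\tr\sX^2$ and $b=-\tr\sY^2$. Then $\mathcal C_2$ has equation $(\tr\sX\sY)^2+ab=c^2$, and the involution changes the sign of $\tr\sX\sY$. Hence
\begin{equation}\label{node}
\Phi_2=\{ab=t^{2e}\}.
\end{equation}

\subsection{Proof for Step 1}
Call $kp+D$ a \textit{double point} ($k=2$) or a \textit{triple point} ($k=3$) if it is as in Lemma \ref{model}.

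\begin{proposition}\label{double}
The form $P$ has the following properties.
\begin{enumerate}
\item On $G_j^\circ$, it is pulled back from a multivalued form on $\Conf_{n-2j}(C)$.
\item It is nonzero on $G_0^\circ$.
\item Near a double point of $G_0$, it is logarithmic along the diagonal divisor, and its values have zero residue. The induced form on the diagonal pulls back to zero on the curves $x\mapsto 2x+D$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{node}, $\mathcal F$ is normal near a double point. There $\Omega_{\mathcal F^\circ/\Delta}$ extends to a vector bundle, with basis $da/a=-db/b$ together with the differentials of the remaining coordinates. By normality, $P$ extends to a multivalued section of this bundle.

So $P$ is logarithmic on both branches $G_j$ and $G_{j+1}$ along their intersection $\Sigma$. Its values along $\Sigma$ agree under the identification
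\begin{equation}\label{gluing}
\Omega_{G_j}(\log\Sigma)|_\Sigma\cong\Omega_{G_{j+1}}(\log\Sigma)|_\Sigma,
\end{equation}
which is the identity on the subbundle $\Omega_\Sigma$. Since $(x,y^2)$ are local coordinates on $\BP^2$, the parameterization of $G_{j+1}$ is a local isomorphism at such a point.

(1) In $G_j$, let one point of $\BP^2$ move and fix all the other points. Away from a finite subset of $\BP^2$, we meet only reduced cycles and double points. By Hartogs' theorem, $P$ pulls back to a multivalued section of $\Omega_{\BP^2}(\log C)$. There is an exact sequence
$$0\to\mathcal O(-6)\to\mathcal O(-1)^{\oplus3}\to\Omega_{\BP^2}(\log C)\to0 .$$
So for $i\ge1$, the bundle $\Sym^i\Omega_{\BP^2}(\log C)$ is the quotient of a sum of copies of $\mathcal O(-i)$ by a sum of line bundles. It therefore has no sections.

Thus the values of $P$ lie in the pullback of the cotangent bundle of $\Conf_{n-2j}(C)$. This is a subbundle of the logarithmic cotangent bundle, and it is trivial along $\BP^2$. By Hartogs' theorem again, the coefficients of $P$ are constant along $\BP^2$.

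(2) and (3). By (1) and \eqref{gluing}, the values of $P|_{G_j}$ along $\Sigma$ lie in $\Omega_\Sigma$. They are pulled back, by the submersion $\Sigma\to\Conf_{n-2j-2}(C)$, from the form that gives $P|_{G_{j+1}}$. For $j=0$ this is (3). It also shows that $P$ is nonzero on $G_j^\circ$ whenever it is nonzero on $G_{j+1}^\circ$. So (2) follows from \eqref{normalized}.
\end{proof}

\subsection{Proof for Step 2}
Fix a triple point $z$ of $G_0$, and identify $(\mathcal F,z)$ with $(\Phi\times\C^{n-2},0)$, where $\Phi=\Phi_3$. Let $\Phi^\circ$ be the locus where $t:\Phi\to\C$ is smooth. The torus $(\C^*)^2$ acts on $\Phi$, with bidegrees
$$\deg\sX=(e,0),\qquad\deg\sY=(0,e),\qquad\deg t=(1,1).$$
We write $\mu_\epsilon$ for the action of $(\epsilon,\epsilon)$, and call the total degree the \textit{weight}. As $\epsilon\to0$, the maps $\mu_\epsilon$ contract $\Phi$ to the origin.

The threefold $\Phi$ is irreducible. Indeed, each component is a cone of dimension three, so it contains $\Gamma_0$ or $\Gamma_1$. Only one component contains each $\Gamma_i$, because $\Gamma_i$ meets $\Phi^\circ$. These two components coincide, by \eqref{node} at a nearby double point. It follows that functions on the normalization of $\Phi$ have bidegrees in $\mathbb N^2$, and that those of weight zero are constant. Holomorphic functions on $\Phi^\circ$, or on its intersection with a neighborhood of the origin, extend to the normalization, since $\Phi\setminus\Phi^\circ$ has codimension at least two.

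We use two vector fields, given by
$$\xi:\ (\dot\sX,\dot\sY)=(\sX,-\sY),\qquad
\zeta:\ (\dot\sX,\dot\sY)=\big(\sY^2-\tfrac13(\tr\sY^2)I,\ 0\big).$$
Their flows preserve $[\sX,\sY]$ and commute with the involution. So they are tangent to the fibers of $\Phi$. Their bidegrees are $(0,0)$ and $(-e,2e)$. At the point $(x,y)+(x,-y)+(-2x,0)$ of $\Gamma_1$ they equal $x\partial_x-y\partial_y$ and $\frac13y^2\partial_x$. Hence they generically span the relative tangent bundle of $\Phi^\circ$.

\begin{proposition}\label{triple}
For small $u\in\C^{n-2}$, let $P_u$ be the restriction of $P$ to $\Phi^\circ\times\{u\}$. Then $\mu_\epsilon^*P_u\to0$ locally uniformly on $\Phi^\circ$ as $\epsilon\to0$.
\end{proposition}

\begin{proof}
We may assume that $P_u$ is nonzero. Expand the coefficients $\mu_\epsilon^*s_i$ of $\mu_\epsilon^*P_u$ as Laurent series in $\epsilon$. The contractions of $s_i$ with monomials in $\xi,\zeta$ are functions, so they have no terms of negative weight. Hence these series have finite order. Put $w=\min_i\operatorname{ord}_\epsilon(\mu_\epsilon^*s_i)/i$. Then
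$$Q=\lim_{\epsilon\to0^+}\epsilon^{-w}\mu_\epsilon^*P_u$$
is a nonzero relative multivalued form on $\Phi^\circ$, homogeneous of weight $w$. It is closed on the fibers by Lemma \ref{closed}. We must show that $w>0$, so suppose $w\le0$.

Write $z=3p+D$. The normalization of $G_1$ near $z$ is the smooth germ of $C^{(n-2)}\times\BP^2$ at $(p+D,p)$. The cycle $p+D$ is reduced, so $P$ is holomorphic on this germ by Proposition \ref{double}(1). Thus $P_u$ is holomorphic on the normalization of $\Gamma_1$, which is $\C^2$ with coordinates $x,y^2$ of positive weight. It follows that $\mu_\epsilon^*P_u\to0$ on $\Gamma_1$. As $w\le0$, the form $Q$ is zero on $\Gamma_1$.

The $i$-th coefficient of the multivalued function $Q(\xi)$ has weight $iw\le0$. So it is constant, and it vanishes on $\Gamma_1$. Hence $Q(\xi)=0$. For every local branch $\lambda$ of $Q$ on a fiber, Cartan's formula now gives
$$L_\xi\lambda=d(\lambda(\xi))+\iota_\xi\,d\lambda=0 .$$
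Therefore $Q$ is invariant under the antidiagonal of $(\C^*)^2$, and has bidegree $(w/2,w/2)$.

The $i$-th coefficient of $Q(\zeta)$ then has bidegree $i\,(w/2-e,\ w/2+2e)$. The first entry is negative, so $Q(\zeta)=0$. Since $\xi$ and $\zeta$ generically span, $Q$ is zero. This is a contradiction.
\end{proof}

\subsection{Proof for Step 3}
Let $\eta=\eta_P$ on $G_0^\circ=\Conf_n(C)$.

\begin{proposition}\label{current}
The form $\eta$ extends to a closed positive $(1,1)$-current $\Theta$ on $C^{(n)}$. Its local potentials are continuous near reduced cycles, double points, and triple points. For $D$ reduced, they are harmonic on the curve $x\mapsto 2x+D$.
\end{proposition}

\begin{proof}
We start with a local remark. Consider a closed $m$-valued form that is logarithmic along a normal crossing divisor $\{x_1\cdots x_l=0\}$ and has zero residues. The coefficient of $dx_i/x_i$ in any of its values is a root of a monic polynomial of degree $m$ whose other coefficients are divisible by $x_i$. So it is $O(|x_i|^{1/m})$. On the cover $x_i=w_i^m$ the values are therefore bounded, and the form is holomorphic. By Lemma \ref{closed}, the associated $(1,1)$-form has a continuous potential on the cover. Averaging over the Galois group gives a continuous plurisubharmonic potential downstairs.

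By Proposition \ref{double}(3), the remark applies near double points. So $\eta$ extends there with continuous potentials. By Lemma \ref{closed}(3), applied on the cover, these potentials are harmonic on the curves $x\mapsto2x+D$. The remaining cycles form an analytic set of codimension two, across which closed positive $(1,1)$-currents extend \cite{Har}. This defines $\Theta$.

Near a triple point, $G_0=(\mathfrak h/S_3)\times\C^{n-2}$. Let $M$ be the product of $\C^{n-2}$ with the blow-up of $\mathfrak h$ at the origin, and let $\pi:M\to G_0$ be the natural map, defined near the fiber over the origin. The exceptional divisor $E$ and the three diagonals form a normal crossing divisor. Along the diagonals, $\pi^*P$ is logarithmic with zero residues.

Near a general point of $E$, take coordinates $(r,\theta,u)$ such that $E=\{r=0\}$ and dilation of $\mathfrak h$ scales only $r$. By Proposition \ref{triple}, the coefficients of the multivalued functions $P(r\partial_r)$ and $P(\partial_\theta)$ involve only positive powers of $r$. The fields $\partial_{u_i}$ are tangent to the diagonal of $G_0$. So the coefficients of $P(\partial_{u_i})$ are holomorphic on $G_0$ outside codimension two, and hence everywhere. Thus $\pi^*P$ is logarithmic along $E$ with zero residues, and it vanishes along the fibers $E_u\cong\BP^1$ of $\pi$. By Hartogs' theorem it is logarithmic at the crossings as well.

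The remark now extends $\pi^*\eta$ to a current $\Theta_M$ with continuous potentials. These are harmonic on $E_u$ outside three points, hence on all of $E_u$. So $\Theta_M$ has degree zero on $E_u$. If $\varphi$ is a local potential of $\Theta$ at the triple point, then
$$\ddb(\varphi\circ\pi)=\Theta_M+\nu[E]$$
for some $\nu\ge0$. Taking degrees on $E_u$ gives $0=0-\nu$. So $\varphi\circ\pi$ is continuous, and therefore $\varphi$ is continuous.

Finally, for $D$ reduced, the curve $x\mapsto2x+D$ consists of double points and finitely many triple points. The potentials are continuous along it and harmonic outside a finite set. Hence they are harmonic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmOne}]
For $k=1,2,3$, let $\delta_k:C\to C^{(n)}$ be the map $x\mapsto kx+D_k$, with $D_k$ reduced of degree $n-k$. Here we use $n\ge3$. A class in $H^2(C^{(n)})$ pulls back to $\sum_ip_i^*\alpha+\sum_{i<j}p_{ij}^*\beta$ on $C^n$, with $\alpha\in H^2(C)$ and $\beta\in H^1(C)\otimes H^1(C)$. Its degree on $\delta_k$ is therefore $kA+\binom k2B$, for constants $A$ and $B$. In particular,
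\begin{equation}\label{cube}
[\Theta]\cdot\delta_3-3\,[\Theta]\cdot\delta_2+3\,[\Theta]\cdot\delta_1=0 .
\end{equation}

By Proposition \ref{current} and \eqref{degree},
$$[\Theta]\cdot\delta_3\ge0,\qquad[\Theta]\cdot\delta_2=0,\qquad[\Theta]\cdot\delta_1\ge\int_{C\setminus D_1}\delta_1^*\eta\ \ge0 .$$
So \eqref{cube} forces $\delta_1^*\eta=0$ for every $D_1$. The tangent vectors to these curves span the tangent space of $\Conf_n(C)$ at every point. Hence $P$ is zero on $G_0^\circ$, which contradicts Proposition \ref{double}(2).
\end{proof}

\section{Relations to Other Work}\label{secRel}

The canonical bundle of $Y_2$ was computed in \cite{FMOS2}, and $Y_2$ is studied further in \cite{GG}. For the involution of an EPW cube, whose polarization has square $4$, Rizzo \cite{Riz} proved that the fixed locus has $b_1=0$ and is therefore rigid. The double EPW sextic shows that rigidity of this kind does not decide whether a multiple moves.

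Several of our tools come from other settings. The form $\eta_P$ is familiar from work on the Shafarevich conjecture \cite{Eys}. The use of second moments to control local systems follows Katz \cite{Kat}. The degeneration to $S^{(n)}$ is taken from \cite[Example 2.4]{FMOS1}. The field $\zeta$ is the Korteweg--de Vries flow on Calogero--Moser particles \cite{AMM}, and \eqref{cube} is the homological vanishing of the modified diagonal of Gross and Schoen \cite{GS}.

\subsection{A Question in Divisibility Two}
For very general polarized pairs, Theorems \ref{introZ} and \ref{introOne} leave one case of Question \ref{Q}.

\begin{problem}
Let $n\ge8$ be divisible by $4$, and let $h$ have square $2$ and divisibility $2$. Does some multiple of $F_+$ move for very general $(X,h)$?
\end{problem}

By Section \ref{secPre}, the answer is negative as soon as $b_2(F_+)=1$ and one such $F_+$ contains a rational curve.

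\end{document}
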